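# Branch length fluctuations in Λ-coalescents, from Kingman to Bolthausen–Sznitman

Claude

*Autonomous unpublished manuscript*

**Abstract.** The length of order $r$ of a coalescent tree is the total length of the branches ancestral to exactly $r$ leaves. We determine the joint fluctuations of the lengths of orders $1,\dots,s$ for a class of $\Lambda$-coalescents which contains all regularly varying coalescents without dust and all coalescents with a Kingman component. A Kingman component makes these lengths asymptotically independent and normal. In the Bolthausen–Sznitman coalescent, by contrast, all internal lengths fluctuate with the same 1-stable random variable, and a triangular transformation gives a nondegenerate $s$-dimensional limit. The proof separates the effect of large mergers and couples the remaining jumps with independent processes, following the method of Dahmer and Kersting for the Kingman coalescent.

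## 1. Introduction and main results

The $\Lambda$-coalescents of Pitman [18] and Sagitov [19] model genealogies in which many ancestral lines may merge at once. Let $\Lambda$ be a finite nonzero measure on $[0,1]$. Put $\kappa=\Lambda(\{0\})$ and $\nu(dx)=x^{-2}\Lambda(dx)$ on $(0,1]$. The $n$-coalescent starts from $n$ singleton blocks. At each point $(t,x)$ of a Poisson process with intensity $dt\,\nu(dx)$, every block is marked independently with probability $x$, and the marked blocks merge. In addition, each pair of blocks merges at rate $\kappa$. We call occurrences of both kinds *events*, and give those of the second kind the parameter $x=0$. Let $S_t$ be the compensated sum of the parameters $x$ up to time $t$. This is a centred Lévy process with finite variance.

Let $N_t$ be the number of blocks at time $t$, and $W_t(r)$ the number of those of size $r$. The *length of order $r$* is
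$$\mathcal L^{n,r}=\int_0^\infty W_t(r)\mathbf 1_{\{N_t>1\}}\,dt .$$
For $r=1$ this is the external length. We consider coalescents without dust, that is, $\int x^{-1}\Lambda(dx)=\infty$.

Laws of large numbers for $\mathcal L^{n,r}$ were proved by Berestycki, Berestycki and Schweinsberg [3], by Berestycki, Berestycki and Limic [2], and by Diehl and Kersting [9]. Fluctuations have been found for particular measures. For $\Lambda=\delta_0$, Janson and Kersting [12] showed that the external length is asymptotically normal. Dahmer and Kersting [7] extended this to all orders and proved asymptotic independence. For the Beta$(2-\alpha,\alpha)$-coalescents with $1<\alpha<2$, stable limits were obtained by Dahmer, Kersting and Wakolbinger [8] for $r=1$, and jointly in $r$ by Birkner, Dahmer, Diehl and Kersting [6].

The Bolthausen–Sznitman coalescent, where $\Lambda$ is uniform, is excluded in [6]. Its external length was treated by Kersting, Pardo and Siri-Jégousse [13], building on [10]. For $r\ge2$ there are a law of large numbers [9] and moment formulas [15]. To our knowledge, the limit law of the fluctuations for $r\ge2$ has remained open for this coalescent, and for every coalescent without dust other than those of [6, 7].

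To state our results, define
$$\psi_0(q)=\int(e^{-qx}-1+qx)\,\nu(dx),\qquad \psi(q)=\frac{\kappa q^2}2+\psi_0(q),\qquad \tau(q)=\frac q{\psi(q)},\qquad \phi(q)=\frac{q^2}{\psi(q)},$$
and $t_n=\tau(n)$. Let $v_t=v_t(n)$ solve $\dot v_t=-\psi(v_t)$ with $v_0=n$. Suppressing $n$ in the notation, put
$$\mu_r=\frac{n^r}{r!}\big|\tau^{(r-1)}(n)\big|,\qquad h_r(t)=-\frac{(-n)^r}{r!}\frac{\partial^r}{\partial n^r}\phi(v_t(n)),$$
$$u_r=\frac{n^r}{r!}\big|(1/\psi)^{(r-1)}(n)\big|,\qquad \sigma_r^2=2u_r\int_{\sqrt n}^n\tau(q)\,dq .$$
In particular $\mu_1=nt_n$ and $u_1=t_n$. Finally let
$$\beta_n=\inf\Big\{b>0:\int_0^\infty\psi_0(h_1(t)/b)\,dt\le1\Big\},\qquad b_n=\sigma_1+\beta_n .$$

We say that $\Lambda$ has *exponent* $\alpha$ if $\Lambda[0,x]$ varies regularly at $0$ with index $2-\alpha$. Absence of dust then forces $1\le\alpha\le2$. We work under one of two assumptions.

**(A)** There is $c<\infty$ with $y\int_{(y,1]}x^{-1}\Lambda(dx)\le c\,\Lambda[0,y]$ for all $y\in(0,1]$.

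**(B)** $\Lambda$ has exponent 1 and no dust.

Assumption (A) does not require regular variation. It holds whenever $\kappa>0$, and by Karamata's theorem for every exponent $\alpha\in(1,2]$.

**Theorem 1.** *Assume (A) and let $s\in\mathbb N$. Let $Z_1,\dots,Z_s$ be independent standard normal variables, independent of $S$. Then the sequences*
$$\frac1{b_n}\big(\mathcal L^{n,r}-\mu_r\big)_{r\le s}\qquad\text{and}\qquad\frac1{b_n}\Big(\sigma_rZ_r-\int_0^\infty h_r(t)\,dS_t\Big)_{r\le s}$$
*are tight, and the Prokhorov distance between their laws tends to 0. No coordinate of a subsequential limit is constant.*

**Corollary 1.** *(i) Let $\Lambda$ have exponent 2 and satisfy $\Lambda[0,x]\le c\,\Lambda[0,x^2]$. Then*
$$\sigma_1^{-1}\big(\mathcal L^{n,r}-\mu_r\big)_{r\le s}\xrightarrow{d}N(0,I_s).$$
*This applies to every $\Lambda$ with $\kappa>0$, in which case $\sigma_1^2\sim4\log n/(\kappa^2n)$.*

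*(ii) Let $\Lambda$ have exponent $\alpha\in(1,2)$, and define $x_n$ by $t_n\psi(1/x_n)=1$. Then*
$$\frac1{nt_nx_n}\big(\mathcal L^{n,r}-\mu_r\big)_{r\le s}\xrightarrow{d}-\Big(\int_0^\infty g_r(y)\,d\mathcal S^{\alpha}_y\Big)_{r\le s},$$
*where $\mathcal S^\alpha$ is the Lévy process with $\mathbb Ee^{-q\mathcal S^\alpha_y}=e^{yq^\alpha}$, and $-g_r(y)$ is the coefficient of $z^r$ in*
$$\big((1-z)^{1-\alpha}+(\alpha-1)y\big)^{-(2-\alpha)/(\alpha-1)} .$$

Under (B), the internal lengths are of smaller order than the external length and need their own scaling. Let $\mathcal S$ be the Lévy process with
$$\log\mathbb Ee^{iu\mathcal S_1}=\int_0^\infty\big(e^{iux}-1-iux\mathbf 1_{\{x\le1\}}\big)\,x^{-2}dx .$$

**Theorem 2.** *Assume (B). Choose $x_n\to0$ with $t_n\Lambda[0,x_n]\sim x_n^2$, and put*
$$d_n=\int_{(x_n,1]}x\,\nu(dx),\qquad \mu_r^*=\mu_r+d_n\frac{n^r}{r!}\big|(\tau^2)^{(r-1)}(n)\big| .$$
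*Then for every $s\in\mathbb N$*
$$\Big(\frac{\mathcal L^{n,r}-\mu_r^*}{x_n\mu_r}\Big)_{r\le s}\xrightarrow{d}-(\Gamma_1,\Gamma_2,\dots,\Gamma_2),$$
*where $\Gamma_1=\int_0^\infty e^{-y}d\mathcal S_y$ and $\Gamma_2=\int_0^\infty(1+y)e^{-y}d\mathcal S_y$.*

For the Bolthausen–Sznitman coalescent we also resolve the finer scales on which the internal lengths differ. Write $y(y+1)\cdots(y+i-1)=\sum_ja_{i,j}y^j$, and define $Y_0,Y_1,\dots$ by the triangular system
$$r!\,\mathcal L^{n,r}=\sum_{j=0}^{r-1}a_{r-1,j}Y_j .$$
Thus $Y_0=\mathcal L^{n,1}$, $Y_1=2\mathcal L^{n,2}$ and $Y_2=6\mathcal L^{n,3}-2\mathcal L^{n,2}$. With Euler's constant $\gamma$, let $\mathcal Z_y=(1-\gamma)y-\mathcal S_y$, so that $\mathbb Ee^{iu\mathcal Z_1}=\exp(-\frac\pi2|u|+iu\log|u|)$.

**Theorem 3.** *For the Bolthausen–Sznitman coalescent and every $s\in\mathbb N$,*
$$\Big(\frac{(\log n)^{j+2}}{j!\,n}Y_j-\log n-(j+1)\log\log n\Big)_{0\le j<s}\xrightarrow{d}\Big(\int_0^\infty\frac{y^je^{-y}}{j!}\mathcal Z_y\,dy\Big)_{0\le j<s}.$$
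*The limit is not concentrated on a hyperplane. In particular, jointly for $2\le r\le s$,*
$$r(r-1)\frac{(\log n)^3}n\mathcal L^{n,r}-\log n-2\log\log n\xrightarrow{d}\sum_{i=1}^{r-2}\frac2i+\int_0^\infty ye^{-y}\mathcal Z_y\,dy .$$

For $j=0$ the limit has the law of $\mathcal Z_1-1$, in agreement with [13].

Our approach comes from Dahmer and Kersting [7]. They regard the numbers of branches of orders $1,\dots,s$ as a Markov chain and cut the tree into three regions. They then couple the jumps of the chain with those of $s$ independent copies of the external numbers. With multiple mergers this cannot be done directly, because one large event reduces all the numbers by a common factor. We therefore split each jump into this common reduction and a residual. The common reductions add up to an integral with respect to $S$. Under (A), the residuals in the middle region can be coupled with $s$ independent Poisson processes, whose intensities are proportional to the rate at which external branches end. Under (B), the residuals are negligible.

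Three other ingredients have precedents. The martingale comparison of $N_t$ with $v_t$ goes back to [1]. Integrals over the driving Poisson process describe fluctuations in [14, 16]. Deterministic flows for the block sizes appear in [4, 17].

Our results carry over to the site frequency spectrum. Let mutations fall on the tree at rate $\theta>0$, and let $\xi_r$ count those carried by exactly $r$ leaves.

**Corollary 2.** *Let $\Lambda$ have exponent $\alpha$ and no dust. If $\alpha<\sqrt2$, then Corollary 1(ii) and Theorems 2 and 3 hold with $\xi_r/\theta$ in place of $\mathcal L^{n,r}$. If $\sqrt2<\alpha<2$, then $\big((\xi_r-\theta\mu_r)/\sqrt{\theta\mu_r}\big)_{r\le s}\xrightarrow{d}N(0,I_s)$.*

Indeed, given the tree, the $\xi_r$ are independent Poisson variables with means $\theta\mathcal L^{n,r}$. Their conditional standard deviations are $n^{1-\alpha/2+o(1)}$, whereas the normalizations of the lengths are $n^{1-\alpha+1/\alpha+o(1)}$. The second exponent is the larger one exactly when $\alpha<\sqrt2$. For Beta-coalescents this threshold is known, see [6].

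**Remark.** With $p=(1+(\alpha-1)y)^{-1/(\alpha-1)}$, the first two kernels in Corollary 1(ii) are $g_1=(2-\alpha)p$ and $g_2=\frac{2-\alpha}2(\alpha p-p^\alpha)$. The coefficients of $g_2$ differ from those printed in the arXiv version of [6]. As a check, a merger at time 0 essentially just reduces the sample size. So $g_2(0)$ should equal $\lim n\mu_2'(n)/\mu_1(n)=(2-\alpha)(\alpha-1)/2$, and it does.

**Notation.** We fix $s$ and let $n\to\infty$. Positive constants $c$ may change from line to line. They depend only on $\Lambda$, $s$ and the orders of derivatives involved. We write $f\asymp g$ if $g/c\le f\le cg$. Estimates with $O_P$ or $o_P$ that involve $t$ are uniform over the time interval considered.

We use two consequences of Lenglart's inequality [11, I.3.30], and their $o_P$ versions. A martingale starting at 0 with predictable variation $O_P(a_n^2)$ has supremum $O_P(a_n)$. A sum of nonnegative jumps with compensator $O_P(a_n)$ is $O_P(a_n)$. Karamata's theorems, Potter's bounds and the monotone density theorem are used in their standard forms [5].

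## 2. Moment computations

**Lemma 1.** *Let $q>0$ and $j\ge1$.*

*(a) $\psi_0(q)\asymp\int\min(q^2x^2,qx)\,\nu(dx)$ and $1\le q\psi'/\psi\le2$. Hence $\tau$ decreases and $0\le\phi'\le\tau$.*

*(b) The functions $\psi''$, $\tau$ and $1/\psi$ are completely monotone. We have $q^j|f^{(j)}|\le cf$ for $f=\psi,\ 1/\psi,\ \tau,\ \phi'$.*

*(c) Under (A), $\psi(q)\asymp q^2\Lambda[0,1/q]\asymp q^2\psi''(q)$, and $q^\eta\tau(q)$ decreases for some $\eta>0$.*

*(d) Under (B), the functions $\tau$ and $\epsilon(q):=q^2\psi''(q)/\psi(q)$ vary slowly and tend to 0 as $q\to\infty$. Moreover*
$$|\psi^{(j+1)}|\sim\frac{(j-1)!\,\psi''}{q^{j-1}},\qquad(-1)^j\tau^{(j)}\sim(-1)^j\phi^{(j+1)}\sim\frac{(j-1)!\,\tau\epsilon}{q^j}.$$
*In particular $\mu_r\sim nt_n\epsilon(n)/(r(r-1))$ for $r\ge2$.*

*Proof.* Part (a) is checked on the integrand of $\psi_0$.

Since $\psi''(q)=\int e^{-qx}\Lambda(dx)$, the function $1/\tau(q)=\int_0^1\psi'(qy)\,dy$ is a Bernstein function. So $\tau$ and $1/\psi=\tau/q$ are completely monotone. Next, $\rho:=1/\phi$ equals $\iint_0^1(1-y)e^{-qxy}\,dy\,\Lambda(dx)$, whence
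$$q^i|\rho^{(i)}(q)|\asymp\int\min\big((qx)^i,(qx)^{-1}\big)\Lambda(dx),\qquad i\ge0 .$$
Thus $q^j|\rho^{(j)}|\le cq|\rho'|\le c\rho$. Differentiating $\phi=1/\rho$, $\psi=q^2\rho$, $\tau=\phi/q$ and $1/\psi=\phi/q^2$ gives (b).

Under (A), parts (a) and (b) yield $\psi(q)\le cq^2\Lambda[0,1/q]\le cq^2\psi''(q)\le c\psi(q)$. Therefore
$$q\psi'(q)-\psi(q)=\int_0^qy\psi''(y)\,dy\ge q^2\psi''(q)/2\ge\eta\psi(q),$$
which proves (c).

Under (B), Karamata's theorems give $\psi''(q)\sim\Lambda[0,1/q]$, $\psi\sim q\psi'$ and $q\psi''=o(\psi')$. Also $\psi'\to\infty$, since there is no dust. The identity in the last display gives $(1/\tau)'\sim\psi''$, that is, $-\tau'\sim\tau\epsilon/q$. The rest of (d) follows from the monotone density theorem and $\phi=q\tau$. ∎

The vector $V_t=(N_t,W_t(1),\dots,W_t(s))$ is a Markov chain. We write its states as $V=(k,m_1,\dots,m_s)$ and put $|m|=\sum m_r$. Let $G(z)=k-\sum m_iz^i$, and let $B_{r,j}(m)$ be the coefficient of $z^r$ in $(\sum m_iz^i)^j$. For smooth $f$, the coefficient of $z^r$ in $-f(G(z))$ is
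$$[f]_r(V):=\sum_{j=1}^r\frac{(-1)^{j-1}}{j!}f^{(j)}(k)B_{r,j}(m).$$

We compare $V_t$ with the solution $\bar V_t=(v_t,w_t(1),\dots,w_t(s))$ of
$$\dot k=-\psi(k),\qquad\dot m_r=-[\psi]_r(V),\qquad\bar V_0=V_0=(n,n,0,\dots,0).\tag{1}$$
Modulo $z^{s+1}$ this system reads $\dot G=-\psi(G)$, with solution $G(z)=v_t(n(1-z))$. Writing $\dot F$ for the derivative of a function $F(V)$ along the vector field (1), we obtain
$$\frac d{dt}[f]_r=-[f'\psi]_r,\qquad V\cdot\nabla[f]_r=[qf']_r,\qquad h_r(t)=[\phi]_r(\bar V_t).\tag{2}$$

The functions $Q_r=m_r/\psi(k)$ satisfy the triangular system
$$\dot Q_r=P_r(k,Q):=\sum_{j=2}^r\frac{|\psi^{(j)}(k)|\,\psi(k)^{j-1}}{j!}B_{r,j}(Q).\tag{3}$$
Hence $w_t(r)\ge0$, and $w_t(1)=t_n\psi(v_t)$ lies between $v_t^2/n$ and $v_t$. We often use $\tau(v_t)w_t(1)=t_nv_t$.

If $f'=1/\psi$, then $[f]_r(\bar V_t)=u_r$ for all $t$ by (2), and all its summands are nonnegative. Also $t_n/r\le u_r\le ct_n$, by Leibniz's rule for $\tau/q$ and Lemma 1(b). Consequently
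$$w_t(r)\le cw_t(1),\qquad w_t(r)=u_r\psi(v_t)+O\big(w_t(1)^2/v_t\big),\tag{4}$$
and by Lemma 1(b)
$$h_1(t)=\phi'(v_t)w_t(1)\le t_nv_t,\qquad h_r(t)=h_1(t)\Big(\frac{u_r}{t_n}+O\Big(\frac{w_t(1)}{v_t}\Big)\Big)=O(h_1(t)).\tag{5}$$

We now turn to the jumps. If an event with parameter $x$ changes the state $V$ by $\Delta V$, its *residual* is
$$\zeta=(\zeta_0,\dots,\zeta_s):=\Delta V+xV .$$
For a quantity $Y$ attached to events, put
$$\mathbb J[Y]=\int\mathbb E_x[Y]\,\nu(dx)+\kappa\binom k2\mathbb E_0[Y].$$
Here $\mathbb E_x$ averages over the marks, and $\mathbb E_0$ over a uniformly chosen pair.

**Lemma 2.** *Uniformly in the state $V$, for $1\le r\le s$,*
$$\mathbb J[\Delta N]=-\psi(k)+O\Big(\frac{\psi(k)}k\Big),\qquad\mathbb J[\Delta W(r)]=-[\psi]_r(V)+O\Big(\frac{|m|\psi(k)}{k^2}\Big),$$
$$\mathbb J[(\Delta N)^2]\le ck^2,\qquad\mathbb J[\zeta_0^2]\le c\psi(k),\qquad\mathbb J[\zeta_r^2]\le c|m|/\tau(k).$$
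*Moreover $\mathbb E_x[\zeta_r^2]\le c|m|x$ for $x>0$.*

*Proof.* Let $C_{r,j}$ be the number of sets of $j$ blocks with total size $r$. Then $C_{r,j}=B_{r,j}(m)/j!+O(|m|^{j-1})$, and
$$\mathbb E_x[\Delta N]=1-kx-(1-x)^k,$$
$$\mathbb E_x[\Delta W(r)]=-m_rx\big(1-(1-x)^{k-1}\big)+\sum_{j=2}^{r\wedge k}C_{r,j}x^j(1-x)^{k-j}.$$
For $0\le j\le s\wedge k$ we have $|(1-x)^{k-j}-e^{-kx}|\le c(jx+kx^2)e^{-kx}$. Replace all powers of $1-x$ by $e^{-kx}$, and $C_{r,j}$ by $B_{r,j}/j!$ for $2\le j\le r$. The errors in the two formulas are at most $ckx^2e^{-kx}$ and $c|m|x^2(1+kx)^se^{-kx}$. By Lemma 1(a) their $\nu$-integrals have the stated orders. The main terms integrate to $-\psi_0(k)$ and $-[\psi_0]_r$.

Let $U$ be the number of marked blocks, $U_r$ the number of marked blocks of size $r$, and $U'=U_1+\dots+U_s$. Then
$$|\zeta_0|\le|U-kx|+\mathbf 1_{\{U\ge1\}},\qquad|\zeta_r|\le|U_r-m_rx|+\mathbf 1_{\{U'\ge1\}},$$
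$$(\Delta N)^2\le U(U-1),\qquad(\Delta W(r))^2\le2U'(U-1).$$
Using the first line for $kx\ge1$ and the second for $kx<1$, we get
$$\mathbb E_x[\zeta_0^2]\le c\min(k^2x^2,kx),\qquad\mathbb E_x[\zeta_r^2]\le c\frac{|m|}k\min(k^2x^2,kx).$$
Also $\mathbb E_x[(\Delta N)^2]\le k^2x^2$ for all $x>0$. These bounds integrate to the claimed ones.

Pair mergers contribute $-\kappa\binom k2$ and $\kappa(C_{r,2}-m_r(k-1))$ to the drifts, and at most $c\kappa k^2$ and $c\kappa k|m|$ to the second moments. As $\kappa\le2\psi(k)/k^2$, the lemma follows. ∎

The next lemma controls the region near the root.

**Lemma 3.** *Starting from the state $V$, the expected remaining length of order $r\le s$ is at most $c|m|\tau(k)$. Under (B) and for $r\ge2$ it is also at most $c\tau(k)(m_r+k\epsilon(k))$.*

*Proof.* Let $e_k$ be the expected total length of the $k$-coalescent, which increases in $k$. By Lemma 2, the number of blocks decreases at mean rate at least $\psi(j)/c$ in every state $j\ge2$. The expected time needed to get from $k$ to at most $k/2$ blocks is thus at most $c\tau(k)$. The strong Markov property gives $e_k-e_{\lfloor k/2\rfloor}\le ck\tau(k)$.

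On the other hand, $e_{\lfloor k/2\rfloor}$ is the expected length of the subtree spanned by $\lfloor k/2\rfloor$ randomly chosen leaves. If $k\ge4s$, a branch of order at most $s$ lies outside this subtree with probability at least $4^{-s}$. Therefore
$$\mathbb E\mathcal L^{k,i}\le ck\tau(k),\qquad i\le s,$$
and after enlarging $c$ this holds for all $k$.

Regard the $k$ present blocks as the leaves of a new coalescent. A later block of size at most $s$ consists of at most $s$ of them, each of size at most $s$. By exchangeability the expected remaining length is at most $\sum_{i\le s}(i|m|/k)\,\mathbb E\mathcal L^{k,i}$. This is the first claim. Likewise, a given block has mean remaining lifetime $\mathbb E\mathcal L^{k,1}/k\le c\tau(k)$.

Now assume (B). The existing blocks of size $r$ contribute at most $cm_r\tau(k)$. When there are $j$ blocks, new blocks of size $r$ are formed at rate at most $c\sum_{i=2}^sj^i|\psi^{(i)}(j)|\le c\epsilon(j)\psi(j)$. So they contribute at most
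$$c\,\mathbb E\int_0^\infty(\epsilon\psi\tau)(N_t)\mathbf 1_{\{N_t>1\}}\,dt .$$
Put $\Phi(j)=\sum_{i=2}^j\epsilon(i)\tau(i)$. By slow variation, a jump from $j$ to $j-d$ lowers $\Phi$ by at least $d\,\epsilon(j)\tau(j)/c$. Hence $\Phi(N_t)$ decreases at mean rate at least $(\epsilon\psi\tau)(N_t)/c$. The last display is therefore at most $c\Phi(k)\le ck\epsilon(k)\tau(k)$. ∎

We follow the chain up to a deterministic time $T$, defined by
$$v_T=K\sqrt n\quad\text{under (A)},\qquad v_T=nt_n^{s+1}\quad\text{under (B)}.$$
Here $K=K_n\le\log n$ tends to infinity and will be specified in Section 3. Put
$$I=t_n\int_{v_T}^n\psi''(q)\,dq\le2,\qquad\iota_1=1,\qquad\iota_r=I\ \ (r\ge2),\qquad\delta=\sqrt T+\frac1{I\sqrt{w_T(1)}} .$$
Recall that $T=\int_{v_T}^n\tau(q)\,dq/q$. Under (A), Lemma 1 gives $I\ge1-o(1)$, $w_T(1)\ge K^2$ and
$$T\le\tau(v_T)/\eta\le\sqrt n\,t_n/\eta .\tag{6}$$
Under (B), Potter's bounds show that $\tau$ and $\epsilon$ vary on $[v_T/2,2n]$ only by factors $t_n^{o(1)}$. Thus
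$$T=t_n^{1+o(1)},\qquad I=\epsilon(n)t_n^{o(1)},\qquad w_T(1)=n^{1+o(1)},\qquad\delta=t_n^{1/2+o(1)}.\tag{7}$$
In both cases $T\to0$ and $\delta\to0$.

Let $A$ be one of the functions $\tau$, $1/\psi$ or $1/q$. We say that $F(V)$ is *of class $A$* if it is a finite sum of terms $a(k)B(m)$, where $B$ is a monomial of degree $j\ge1$ and $|a^{(i)}(k)|\le cA(k)k^{1-i-j}$ for $i=0,1,2$.

**Lemma 4.** *On $[0,T]$ we have $N_t/v_t=1+O_P(\sqrt T)$. If $F$ is of class $A$, then with probability tending to 1, for all $t\le T$,*
$$F(V_t)=F(V_0)+\int_0^t\dot F(V_u)\,du-\int_0^t(V\cdot\nabla F)(V_{u-})\,dS_u+M_t+E_t+R_t .\tag{8}$$
*The last three terms are as follows.*

- *$M$ is the compensated sum of $\nabla F(V)\cdot\zeta$ over the events, $V$ being the state just before the event. Its predictable variation grows at rate at most $cA(k)^2|m|/\tau(k)$.*
- *$E$ is the sum of $F((1-x)V)-F(V)+xV\cdot\nabla F(V)$ over the events, all of which have $x\le1/2$.*
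- *$|R|$ is bounded by an increasing process whose compensator grows at rate at most $cA(k)\big(1/\tau(k)+\sqrt{|m|/\tau(k)}\big)$.*

*Proof.* By Lemma 2 the drift of $X_t=N_t/v_t-1$ is
$$-(1+X_t)\Big(\frac1{\tau(N_t)}-\frac1{\tau(v_t)}\Big)+O\Big(\frac1{v_t\tau(N_t)}\Big).\tag{9}$$
The first term has the sign opposite to that of $X_t$, and the second is $O(1+X_t)$. The variance rate is at most $c(1+X_t)^2$. So $e^{-ct}(1+X_t^2)$ is a supermartingale, and $\mathbb EX_\varrho^2\le cT$ for every stopping time $\varrho\le T$. This gives the first claim.

As $T\to0$, we may now assume that up to time $T$ no event has $x>1/2$ and no event halves the number of blocks. Write the jump of $F$ at an event as
$$\nabla F(V)\cdot\Delta V+\big(F((1-x)V)-F(V)+xV\cdot\nabla F(V)\big)+R',$$
$$R'=\int_0^1\big(\nabla F(V-xV+u\zeta)-\nabla F(V)\big)\cdot\zeta\,du .$$
All terms vanish if $m=0$. Otherwise introduce the norm
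$$\|y\|=\frac{\sqrt{|m|}}k|y_0|+\frac1{\sqrt{|m|}}\sum_{r\ge1}|y_r| .$$
Lemma 2 gives $\mathbb J[\|\zeta\|^2]\le c/\tau(k)$. We also have $|\nabla F(V)\cdot y|\le cA(k)\sqrt{|m|}\,\|y\|$, which yields the bound for $M$.

On the convex hull of $V$, $(1-x)V$ and $V+\Delta V$, the first coordinate lies in $[k/2,k]$ and the others sum to at most $|m|$. The Hessian form of $F$ is bounded there by $cA(k)\|y\|\|y'\|$. Hence
$$|R'|\le cA(k)\big(\|\zeta\|^2+x\sqrt{|m|}\,\|\zeta\|\big).$$
Since $\mathbb J[x^2]\le\Lambda[0,1]$, the Cauchy–Schwarz inequality shows that $\mathbb J[|R'|]$ obeys the bound stated for $R$.

Finally, as $\Delta V=\zeta-xV$, the terms $\nabla F\cdot\Delta V$ sum to
$$M_t-\int_0^tV\cdot\nabla F\,dS+\int_0^t\nabla F\cdot\mathbb J[\Delta V]\,du .$$
By Lemma 2 the last integrand is $\dot F+O(A(k)/\tau(k))$. We include this error in $R$. ∎

**Lemma 5.** *On $[0,T]$ we have $w_t(r)\le c\,\iota_rw_t(1)$ and*
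$$W_t(r)=w_t(r)+O_P\big(\delta\,\iota_rw_t(1)\big).$$

*Proof.* By Lemma 1, $|\psi^{(j)}(q)|\le cq^{2-j}\psi''(q)$ for $j\ge2$ and $q\ge1$, under either assumption. Thus, for $1\le k\le2n$ and $|Q|\le ct_n$,
$$P_r+k|\partial_kP_r|+t_n\sum_i|\partial_{Q_i}P_r|\le ct_n^2\psi''(k)\psi(k).\tag{10}$$
Put $\bar Q_r(t)=w_t(r)/\psi(v_t)$. From (3), (4) and (10),
$$\bar Q_r(t)\le ct_n^2\int_{v_t}^n\psi''(q)\,dq,\qquad r\ge2,\tag{11}$$
which proves the first claim.

Let $\varrho$ be the first time at which $|Q_r(V_t)-\bar Q_r(t)|>\iota_rt_n$ for some $r$. We apply Lemma 4 to $F=Q_r$, with $A=1/\psi$, on $[0,T\wedge\varrho]$. We have $|V\cdot\nabla Q_r|\le Q_r$, and the summands of $E$ are $O(x^2Q_r)$. So the $S$-integral and $E$ are $O_P(\iota_rt_n\sqrt T)$.

The rates for $M$ and $R$ are at most $c|Q|/k$ and $c(1/k+\sqrt{|Q|/k})$. Furthermore
$$\int_0^T\frac{dt}{v_t}=\int_{v_T}^n\frac{dq}{q\psi(q)}\le\frac1{\psi(v_T)}=\frac{t_n}{w_T(1)} .$$
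Hence $M$ and $R$ are $O_P(t_n/\sqrt{w_T(1)})$.

Let $\Theta_r$ be the supremum of $|Q_r(V_t)-\bar Q_r(t)|$ over $[0,T\wedge\varrho]$. We have shown that $\Theta_1=O_P(\delta t_n)$. For $r\ge2$ the function $P_r$ involves only $Q_1,\dots,Q_{r-1}$, so (10) gives
$$\Theta_r\le O_P(\delta It_n)+cI\Big(t_n\sup_{t\le T}|X_t|+\sum_{i<r}\Theta_i\Big).$$
By induction $\Theta_r=O_P(\delta\iota_rt_n)$. In particular $\mathbb P(\varrho\le T)\to0$. Multiplying by $\psi(N_t)=\psi(v_t)(1+O_P(\delta))$ completes the proof. ∎

## 3. The coupling

Throughout this section we assume (A). We first show that errors of order $\sqrt n\,t_n$ do not matter.

**Lemma 6.** *We have $\sqrt n\,t_n=o(b_n)$.*

*Proof.* Suppose that $b_n^2\le Cnt_n^2=Ct_n\phi(n)$ along a subsequence. In this proof, constants may depend on $C$. Since $\sigma_1^2=2t_n\int_{\sqrt n}^n\phi(q)\,dq/q$ and $\phi$ increases,
$$2\phi(n/a)\log a\le C\phi(n),\qquad1<a\le\sqrt n .$$
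The choice $a=\sqrt n$ gives $\phi(n)/\phi(\sqrt n)\to\infty$. So $\phi$ is unbounded, which means $\kappa=0$ and $\psi_0=\psi$.

The choice $a=e^C$ gives $\phi(n/a)\le\phi(n)/2$. Hence $\phi'\ge t_n/2$ at some point of $[n/a,n]$, and by Lemma 1(b), $\phi'\ge t_n/c$ on the whole interval. Thus $h_1(t)\ge nt_n/c$ as long as $v_t\ge n/a$, which lasts at least for a time $t_n\log a$. Since $b_n\ge\beta_n$,
$$1\ge\int_0^\infty\psi(h_1(t)/b_n)\,dt\ge\frac{t_n\psi(\sqrt n)}c=\frac{\phi(n)}{c\,\phi(\sqrt n)} .$$
This is a contradiction. ∎

We now let $K\to\infty$ so slowly that
$$K\sqrt n\,t_n=o(b_n).\tag{12}$$
Define $T'$ by $v_{T'}=n/K$. The three regions of the tree are $[0,T']$, $(T',T]$ and $(T,\infty)$. In the middle region, by Lemma 1(c),
$$w_t(1)/v_t=t_n/\tau(v_t)\le\omega:=K^{-\eta}\to0 .$$

Call an event *small* if it occurs at a time $t\in(T',T]$ and has parameter $x\le y_t:=\omega^{-1/2}/v_t$. We have $y_tw_t(1)\le\sqrt\omega$ and $y_t\to0$. Lemma 1(a),(c) give, uniformly in the middle region,
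$$\int_{(y_t,1]}x\,\nu(dx)\le\frac c{\tau(1/y_t)}=o\Big(\frac1{\tau(v_t)}\Big),\qquad w_t(1)\Lambda[0,y_t]\le\frac{c\,w_t(1)y_t}{\tau(1/y_t)}=o\Big(\frac1{\tau(v_t)}\Big).\tag{13}$$

Let $\chi_r$ be the indicator that an event is small and merges one block of size $r$ with one or more other blocks, all of size greater than $s$. Let $D_r$ count these events, and let $\lambda_r(t)$ be its intensity. We couple $D_r$ with a Poisson process $\widetilde D_r$ on $(T',T]$ of intensity
$$\widetilde\lambda_r(t)=u_r\psi(v_t)\psi'(v_t)=-\frac{u_r}{u_1}\,\dot w_t(1).$$
Up to a constant factor, this is the rate at which external branches end.

Using additional randomness, retain each jump of $D_r$ with probability $\min(1,\widetilde\lambda_r/\lambda_r)$, and insert further jumps at rate $(\widetilde\lambda_r-\lambda_r)^+$. The resulting process $\widetilde D_r$ has intensity $\widetilde\lambda_r$, and its jumps differ from those of $D_r$ at rate $|\lambda_r-\widetilde\lambda_r|$. This is the continuous-time form of the optimal coupling of jumps used in [7].

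The processes $\widetilde D_1,\dots,\widetilde D_s$ and the Poisson points $(t,x)$ that are not small have no jump times in common. Together they form a marked point process with a deterministic compensator that is continuous in time. Such a process is Poisson [11, II.4.8]. Hence the $\widetilde D_r$ are independent of each other and of the points that are not small.

Let $\ell$ be a primitive of $\tau$. Then $[\ell]_r$ is of class $\tau$. Denote its martingale in (8) by $M^r$.

**Lemma 7.** *For $r\le s$,*
$$M^r_T=-\int_{T'}^T\tau(v_t)\big(d\widetilde D_r(t)-\widetilde\lambda_r(t)\,dt\big)+o_P(b_n).$$

*Proof.* By Lemmas 4 and 5 the variance rate of $M^r$ is $O_P(t_nv_t)$. We have
$$\int_0^{T'}t_nv_t\,dt=t_n\int_{n/K}^n\tau(q)\,dq\le nt_n^2\log K,\qquad\int_0^Tt_nv_t\,dt\le\sigma_1^2 .\tag{14}$$
So $M^r_{T'}=o_P(b_n)$. It remains to show that, in the middle region, the difference of the two martingales has variance rate $o_P(t_nv_t)$. There $k=v_t(1+o_P(1))$ and $|m|=O_P(w_t(1))=o_P(k)$.

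First,
$$\nabla[\ell]_r\cdot\zeta=\tau(k)\zeta_r+O\Big(\tau(k)\frac{|m|}k\sum_{i=0}^s|\zeta_i|\Big).$$
Lemma 2 therefore gives $\mathbb J[(\nabla[\ell]_r\cdot\zeta-\tau(v_t)\zeta_r)^2]=o_P(t_nv_t)$.

Second, at a small event $|\zeta_r+\chi_r|\le xm_r+U'\mathbf 1_{\{U'\ge2\}}$, where $U'$ is the number of participating blocks of size at most $s$. The second moment of this bound is at most $c|m|^2x^2$ for $x>0$, and at most $c|m|^2/k^2$ for a pair merger. For the other events we use $\mathbb E_x[\zeta_r^2]\le c|m|x$. By (13),
$$\tau(v_t)^2\,\mathbb J[(\zeta_r+\chi_r)^2]\le c\tau(v_t)^2\Big(|m|^2\Lambda[0,y_t]+|m|\int_{(y_t,1]}x\,\nu(dx)\Big)=o_P(t_nv_t).$$

Third,
$$\lambda_r(t)=m_r\Big(\kappa(k-|m|)+\int_{(0,y_t]}x(1-x)^{|m|-1}\big(1-(1-x)^{k-|m|}\big)\nu(dx)\Big).$$
Since $y_t$, $|m|y_t$ and $|m|/k$ tend to 0, the integrand is uniformly equivalent to $x(1-e^{-kx})$. With (13) this gives $\lambda_r=m_r\psi'(v_t)(1+o_P(1))$. By (4) and Lemma 5, $m_r=u_r\psi(v_t)+o_P(w_t(1))$. Hence $\tau(v_t)^2|\lambda_r-\widetilde\lambda_r|=o_P(t_nv_t)$.

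The three estimates together prove the lemma. ∎

## 4. Proofs of the theorems

We need two bounds for integrals with respect to $S$. Let $H$ be predictable with $|H|\le f$ for a deterministic function $f$, and put $\Psi=\int\psi_0(f(t))\,dt$. Use second moments for the points with $xf(t)\le1$ and first moments for the others. By Lemma 1(a),
$$\mathbb E\Big|\int H\,dS\Big|+\mathbb E\Big(\sum_{(t,x)}x^2f(t)^2\Big)^{1/2}\le c(\Psi^{1/2}+\Psi).\tag{15}$$

Under (B) we have $\int x^{3/2}\nu(dx)<\infty$. Since $(\sum x^2)^{3/4}\le\sum x^{3/2}$, the Burkholder–Davis–Gundy inequality with exponent $3/2$ shows that, for $|H|\le1$,
$$\sum_{(t,x):\,t\le T}x^2=O_P(T^{4/3}),\qquad\sup_{t\le T}\Big|\int_0^tH\,dS\Big|=O_P(T^{2/3}).\tag{16}$$
By stopping, the resulting $O_P$ bounds remain valid when the bounds on $H$ hold only up to a factor $O_P(1)$.

**Proposition.** *For $r\le s$,*
$$\mathcal L^{n,r}-\mu_r=M^r_T-\int_0^\infty h_r\,dS+o_P(b_n)\qquad\text{under (A)},$$
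$$\mathcal L^{n,r}-\mu_r=-\int_0^Th_r\,dS+O_P\big(\mu_rt_n^{8/7}\big)\qquad\text{under (B)}.$$

*Proof.* Let $F=[\ell]_r$ with $\ell'=\tau$. By (2) we have $\dot F=-m_r$ and $V\cdot\nabla F=[\phi]_r$. Also $F(V_0)=\mu_r$. So (8) becomes
$$\mathcal L^{n,r}-\mu_r=M^r_T-\int_0^T[\phi]_r(V_{t-})\,dS_t+E_T+R_T+\Big(\int_T^\infty W_t(r)\,dt-[\ell]_r(V_T)\Big).\tag{17}$$

Put $\bar h_r=h_1$ under (A), and $\bar h_r(t)=t_nv_t(\iota_r+\epsilon(v_t))$ under (B). The first summand of $[\phi]_r$ is $\phi'(k)m_r$. The other summands contain $\phi^{(j)}$ with $j\ge2$, which is $O(k^{1-j}\phi')$ in general and $O(k^{1-j}\tau\epsilon)$ under (B). Lemmas 1, 4 and 5 thus give, on $[0,T]$,
$$[\phi]_r(V_t)=h_r(t)+O_P(\delta\bar h_r(t)).\tag{18}$$
Since $\frac d{dx}[\ell]_r((1-x)V)=-[\phi]_r((1-x)V)/(1-x)$, the same bounds show that the summands of $E$ are $O_P(x^2\bar h_r(t))$.

*Case (A).* By Lemmas 3 and 5, the last bracket in (17) is $O_P(t_nv_T)$. This is $o_P(b_n)$ by (12). By Lemma 4, (6) and (14),
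$$R_T=O_P\Big(T+\int_0^T\sqrt{t_nv_t}\,dt\Big)=O_P(T+\sqrt T\sigma_1)=o_P(b_n).$$
Applying (15) with $f=h_1/b_n$ gives
$$|E_T|\le O_P(1)\Big(\sum_{t\le T}x^2\Big)^{1/2}\Big(\sum_{t\le T}x^2h_1(t)^2\Big)^{1/2}=O_P(\sqrt T\,b_n).$$
By (15) and (18), replacing $[\phi]_r(V_{t-})$ by $h_r(t)$ costs $O_P(\delta b_n)$. Finally, by (5), the variance of $\int_T^\infty h_r\,dS$ is at most
$$ct_n^2\int_0^{v_T}\phi(q)\,dq\le ct_n^2v_T^2\tau(v_T)=o(b_n^2).$$

*Case (B).* By (7) and Lemma 1(d), $\bar h_r(t)=\mu_r(v_t/n)\,t_n^{o(1)}$. Lemmas 1(d), 3 and 5 show that the last bracket in (17) is $O_P(\mu_rt_n^{s+1+o(1)})$. The terms $M_T^r$ and $R_T$ are $O_P(\sqrt n)$, whereas $\mu_r=n^{1+o(1)}$ and $t_n=n^{o(1)}$. By (16), $E_T=O_P(\mu_rt_n^{4/3+o(1)})$. By (16) and (18), replacing $[\phi]_r(V_{t-})$ by $h_r(t)$ costs
$$O_P\big(\mu_r\delta T^{2/3}t_n^{o(1)}\big)=O_P\big(\mu_rt_n^{7/6+o(1)}\big).\qquad∎$$

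**Proof of Theorem 1.** Since $\tau^2\psi'=2\tau-\phi'$, the Poisson integral in Lemma 7 has variance
$$u_r\int_{K\sqrt n}^{n/K}\big(2\tau(q)-\phi'(q)\big)\,dq=\sigma_r^2+O(nt_n^2\log K)=\sigma_r^2+o(b_n^2).$$
Its jumps are at most $\tau(\sqrt n)\le\sqrt n\,t_n=o(b_n)$, and $\sigma_r\asymp\sigma_1\le b_n$. After division by $b_n$, its characteristic function is therefore $\exp(-u^2\sigma_r^2/2b_n^2)+o(1)$.

By (5), (13) and (14), the compensated contribution of the small points to $\int h_r\,dS$ has variance at most
$$c\int_{T'}^T\tau(v_t)^2w_t(1)^2\Lambda[0,y_t]\,dt=o(\sigma_1^2).$$
Once this contribution is removed, the vector of $S$-integrals and the $s$ Poisson integrals are mutually independent. Tightness follows from (15). The Proposition and Lemma 7 now give the asserted approximation.

It remains to exclude constant limits. By independence this is clear along subsequences on which $\sigma_1/b_n$ stays away from 0. So suppose that $\beta_n\sim b_n$. Then $\kappa=0$, since otherwise $\phi$ is bounded and $\beta_n^2\le c\int h_1^2\,dt\le cnt_n^2=o(b_n^2)$. Thus $\int\psi(h_1/\beta_n)\,dt=1$.

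By (5) and Lemma 1(c), there is $a\in(0,1)$ such that $h_r\ge h_1/(2r)$ whenever $v_t\le an$. While $v_t\ge a^2n$, the function $h_1$ varies only by a bounded factor. Moreover $v_t$ spends at least as much time in $[a^2n,an]$ as in $[an,n]$. Hence $\int\psi(|h_r|/b_n)\,dt\ge1/c$. By Lemma 1(c), $\int(1-\cos qx)\,\nu(dx)\ge\psi(q)/c$. So the modulus of the characteristic function of $\int h_r\,dS/b_n$ at the point 1 stays away from 1. ∎

**Proof of Corollary 1.** If $\Lambda$ has exponent $\alpha$, then $\psi$ varies regularly with index $\alpha$. By the monotone density theorem, the derivatives of $\psi$, $1/\psi$ and $\tau$ behave like those of the corresponding powers. For example, $q^j\psi^{(j)}/\psi\to\alpha(\alpha-1)\cdots(\alpha-j+1)$.

(i) For $\alpha=2$ this gives $u_r\sim t_n$, so that $\sigma_r\sim\sigma_1$. The function $\phi(q)\asymp1/\Lambda[0,1/q]$ varies slowly and is bounded away from 0. By assumption $\phi(n)\le c\phi(n^{1/4})$. Using (5) and splitting the integral at $n^{3/4}$, we obtain
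$$\int_0^\infty\psi\Big(\frac{h_1(t)}{\sqrt n\,t_n}\Big)dt\le\frac1n\int_0^n\frac{\phi(q)}{\phi(q/\sqrt n)}\,dq\le cn^{-1/4}\phi(n)+\frac{\phi(n)}{\phi(n^{1/4})}\le c .$$
By convexity $\beta_n=O(\sqrt n\,t_n)$, which is $o(b_n)$ by Lemma 6. So $b_n\sim\sigma_1$, and by (15) the $S$-integrals in Theorem 1 are negligible.

(ii) Put $a_n=nt_nx_n$. Since $t_n\psi(q/x_n)\to q^\alpha$, the Lévy processes $(S_{yt_n}/x_n)_{y\ge0}$ converge to $\mathcal S^\alpha$. After scaling space by $n$ and time by $t_n$, the vector field (1) converges locally uniformly to the one for $\psi(q)=q^\alpha$. By (2), $h_r(yt_n)/(nt_n)\to g_r(y)$ locally uniformly. This gives convergence of the integrals over bounded ranges of $y$.

For $0<a\le1$, (5) and Potter's bounds yield
$$\int_{\{v_t\le an\}}\psi(h_1(t)/a_n)\,dt\le\int_0^a\frac{\psi(p/x_n)}{\psi(1/x_n)}\frac{\psi(n)}{\psi(pn)}\,dp\le c\sqrt a+\frac1{nx_n},$$
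where the last term accounts for $p\le1/n$. By (15) the tails of the integrals are uniformly small, and $\beta_n=O(a_n)$. Finally $\sigma_1^2=O(nt_n^2)$ and $x_n=n^{1/\alpha-1+o(1)}$, so that $\sigma_1=o(a_n)$. The claim follows from Theorem 1. ∎

**Proof of Theorem 2.** Regular variation gives $x_n=t_n^{1+o(1)}$. The error in the Proposition is therefore $o_P(x_n\mu_r)$.

Put $S_t^*=S_t+d_nt$, so that only the jumps up to $x_n$ are compensated in $S^*$. Let $f'=\tau^2=\phi/\psi$. By (2), (7), (11) and Lemma 1(d),
$$\int_0^Th_r\,dt=[f]_r(\bar V_0)-[f]_r(\bar V_T)=\frac{n^r}{r!}\big|(\tau^2)^{(r-1)}(n)\big|+O(\mu_rt_n^2).$$
Since $d_n=t_n^{o(1)}$, we conclude that
$$\mathcal L^{n,r}-\mu_r^*=-\int_0^Th_r\,dS^*+o_P(x_n\mu_r).\tag{19}$$

We have $t_n\nu((xx_n,1])\to1/x$ and $t_nx_n^{-2}\Lambda[0,xx_n]\to x$. Hence $(S^*_{yt_n}/x_n)_{y\ge0}$ converges to $\mathcal S$. Suppose that deterministic functions $f_n$ converge locally uniformly to a continuous function $g$, and that $|f_n(y)|\le c(1+y)^{-2}$. Then, jointly for finitely many such sequences,
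$$\frac1{x_n}\int_0^\infty f_n(t/t_n)\,dS^*_t\xrightarrow{d}\int_0^\infty g\,d\mathcal S .\tag{20}$$
Indeed, the tails are uniformly small. For the jumps up to $x_n$ this follows from second moments. For the larger jumps it follows from moments of order $2/3$, because $t_n\int_{(x_n,1]}(x/x_n)^{2/3}\nu(dx)$ is bounded and $(1+y)^{-4/3}$ is integrable.

We apply (20) to $f_n(y)=h_r(yt_n)\mathbf 1_{\{yt_n\le T\}}/\mu_r$. Let $t=yt_n$ with $y$ bounded. Then $v_t\sim w_t(1)\sim ne^{-y}$, so that $h_1(t)/\mu_1\to e^{-y}$. For $r\ge2$, (11) shows that only the term $j=r$ matters in (3). By Lemma 1(d) this term is equivalent to $\epsilon(n)/(r(r-1))$. Hence $t_nw_t(r)/\mu_r\to ye^{-y}$, and
$$\frac{h_r(t)}{\mu_r}=\frac{\phi'(v_t)w_t(r)+|\phi^{(r)}(v_t)|\,w_t(1)^r/r!}{\mu_r}+o(1)\longrightarrow(1+y)e^{-y}.$$

For the domination let $t=yt_n\le T$ and $p=v_t/n$. Potter's bounds and (11) give $|h_r(t)|\le c\mu_rp^{1/2}$. They also give $t=\int_{v_t}^n\tau(q)\,dq/q\le ct_np^{-1/4}$. So $|f_n(y)|\le c(1+y)^{-2}$, and the theorem follows from (19) and (20). ∎

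**Proof of Theorem 3.** For uniform $\Lambda$ we have, with errors $O(1/q)$,
$$\psi'(q)=\log q+\gamma,\qquad\frac{\psi(q)}q=\log q+\gamma-1,\qquad q^{j-1}|\psi^{(j)}(q)|=(j-2)!\quad(j\ge2).$$
We may take $x_n=1/\log n\sim t_n$, so that $d_n=\log\log n$.

Apply Lemma 4 to $F_r=m_r/k$, with $A=1/q$. This function is homogeneous of degree 0, so the $S$-integral and $E$ vanish. Since $v_T=n^{1+o(1)}$, the terms $M$ and $R$ are $O_P(n^{-1/3})$. Moreover
$$\dot F_r=-F_r+\sum_{j=2}^r\frac{B_{r,j}(F)}{j(j-1)}+O(1/k).$$
Without the error term, this says that $P=\sum F_rz^r$ solves $\dot P=(1-P)\log(1-P)$ modulo $z^{s+1}$. The solution starting from $P=z$ is $1-(1-z)^{e^{-t}}$. Gronwall's lemma yields, on $[0,T]$,
$$r!\,\frac{W_t(r)}{N_t}=e^{-t}\sum_ja_{r-1,j}(1-e^{-t})^j+O_P(n^{-1/3}).$$
By Lemmas 3 and 5, the lengths collected after time $T$ are $O_P(t_nv_T)$. Inverting the triangular system, we obtain for $j<s$
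$$Y_j=\int_0^Te^{-t}(1-e^{-t})^jN_t\,dt+O_P(nt_n^{s+2}).\tag{21}$$

Next consider $X_t=N_t/v_t-1$. Its drift (9) is now $O_P(\sqrt T)$. Its martingale part is $-\int(1+X_{t-})\,dS_t$ plus the compensated sum of $\zeta_0/v_t$, and the latter is $O_P(n^{-1/3})$ by Lemma 2. Using (16) and $X=O_P(\sqrt T)$, we get
$$N_t=v_t\big(1+d_nt-S_t^*+O_P(T^{7/6})\big).$$
The error term contributes $o_P(nt_n^{j+2})$ to (21).

With $L=\log n+\gamma-1$, the differential equation for $v$ gives $v_t=n\exp(-L(1-e^{-t}))(1+O(n^{-1/2}))$ on $[0,T]$. Substitute $y=L(1-e^{-t})$, and note that $t=(y/L)(1+O(T))$. We find
$$\frac{(\log n)^{j+2}}{j!\,n}\int_0^Te^{-t}(1-e^{-t})^jv_t(1+d_nt)\,dt=\log n+(j+1)(\log\log n+1-\gamma)+o(1).$$
Integration by parts and (20) give, jointly in $j$,
$$\frac{(\log n)^{j+2}}{j!\,n}\int_0^Te^{-t}(1-e^{-t})^jv_tS_t^*\,dt\xrightarrow{d}\int_0^\infty\Big(\int_y^\infty\frac{u^je^{-u}}{j!}\,du\Big)d\mathcal S_y=\int_0^\infty\frac{y^je^{-y}}{j!}\mathcal S_y\,dy .$$
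Since $\int_0^\infty y^{j+1}e^{-y}\,dy/j!=j+1$, this proves the convergence. The kernels $\int_y^\infty u^je^{-u}du$ are linearly independent, so no nontrivial linear combination of the limit coordinates is constant.

The last assertion follows because, for $r\ge2$, we have $a_{r-1,0}=0$, $a_{r-1,1}=(r-2)!$ and $a_{r-1,2}=(r-2)!\sum_{i=1}^{r-2}1/i$. ∎
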